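# The Price of Perfect Recall in Adversarial Team Games: Polynomial-Size Conversions and Matching Lower Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

An adversarial team game with *ex ante* correlation can be converted into a payoff-equivalent 2-player zero-sum game with perfect recall. The best known bound on the size of the converted game is $b^{O(kd)}$, where $b$ is the branching factor, $d$ the depth, and $k$ the information complexity. We determine how large this game must be. If a team with $m$ information sets faces one opponent in a game with $n$ nodes, then $n^2+2n(b+1)^{k\ell}$ nodes suffice, where $\ell=\min\{d,\lceil\log_2(m/k)\rceil+1\}$. This is polynomial for fixed $b$ and $k$. Conversely, on some games *every* payoff-equivalent conversion needs $(b+1)^{(k-1)(\ell-3)}/10$ nodes. We obtain the sharp leading exponent for two teams as well, and our conversion extends to non-timeable games. Finally, if only the equilibria must be preserved, $O(n(b+1)^k)$ nodes suffice.

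## 1. Introduction

Most tools for large imperfect-information games take as input a 2-player zero-sum game tree with perfect recall (a *2p0s game* from here on). In an *adversarial team game* (ATG), teammates agree on a correlated strategy before play and cannot communicate afterwards. The team therefore acts as one player with imperfect recall, and these tools do not apply directly.

Carminati et al. (2022) proved that every public-turn-taking ATG has a payoff-equivalent 2p0s game, whose Nash equilibria give the Team Maxmin Equilibria with Correlation (TMEcor) of Celli and Gatti (2018). Their game has a coordinator in the style of Nayyar et al. (2013), who issues a prescription at each step and remembers all of them. Its size can thus be exponential in the depth, even when teammates hide very little from each other. We ask how small such a game can be.

**Related Work.** Zhang and Sandholm (2022) describe a team's strategies through a tree decomposition, and Zhang, Farina and Sandholm (2023) through the *team belief DAG* (TB-DAG). The state of the art is due to Carminati et al. (2026). For timeable games they give a payoff-equivalent 2p0s game, the *belief game*, of size $b^{O(kd)}$. They also bound the TB-DAG, which is not a game tree, by $O(n(b+1)^{k+1})$.

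Gimbert et al. (2025) reorder and recombine moves to obtain equivalent games with A-loss recall, of possibly exponential size. Qiu et al. (2024) state a conversion whose size per round is polynomial in the number of private states, for teams of fixed size. Our Theorem 5.1(b), with $r=1$, shows that no payoff-equivalent conversion has such a bound on all games.

We borrow three ideas from other areas. Splitting a decomposition at its centroid is standard for elimination trees (Bodlaender et al., 1995) and underlies recursive conditioning (Darwiche, 2001). Our lower bound is inspired by the bounds for monotone formulas of Shamir and Snir (1980) and, through treedepth, of Komarath et al. (2020). Those bounds do not apply directly, since an equivalent game may use arbitrary real payoffs and may randomize over the original plans. Finally, enforcing constraints through an opponent is the Lagrangian idea of Davis et al. (2019) and Zhang et al. (2023).

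**Original Contributions.** We give the first payoff-equivalent conversion whose size is polynomial for fixed $b$ and $k$. We also prove an unconditional lower bound for all conversions, with the same leading constant in the exponent. For a team facing one opponent, the picture is as follows.

| Representation | Game tree | Preserves | Worst-case size |
|---|---|---|---|
| Belief game | yes | all payoffs | $b^{O(kd)}$ |
| TB-DAG | no | all payoffs | $O(n(b+1)^{k+1})$ |
| **Theorem 4.2** | yes | all payoffs | $\le n^2+2n(b+1)^{k\ell}$ |
| **Any conversion (Theorem 5.1)** | yes | all payoffs | $\ge (b+1)^{(k-1)(\ell-3)}/10$ |
| **Theorem 4.3** | yes | equilibria | $O(n(b+1)^k)$ |

Theorem 4.3 shows that the equilibrium correspondence of Carminati et al. (2022) can be achieved by an ordinary game tree within the size bound of the TB-DAG. Both constructions use a decomposition, called a *schedule*, that needs no assumption on timing or recall. All proofs are in Appendix A.

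## 2. Preliminaries

**Adversarial Team Games.** Let $\mathcal G$ be a finite zero-sum extensive-form game with $n\ge2$ nodes, leaf set $\mathcal Z$ and depth $d$. Chance takes its moves on the path to a leaf $z$ with probability $c(z)$, and at $z$ side 2 pays $u(z)$ to side 1. Each side is a team, identified with the collection of its members' information sets (infosets). Side $i$ has $m_i$ infosets. Each has at most $b$ actions, where $b\ge2$. The game is *timeable* if all nodes of an infoset have the same depth.

**Strategies and Equilibria.** A *plan* $\pi$ of a side selects an action at each of its infosets. It *plays to* a node if it takes all of that side's actions on the path to the node. Let $\pi[z]=1$ if $\pi$ plays to $z$, and $\pi[z]=0$ otherwise. A strategy $\mu$ is a distribution over plans, $\mu[z]$ is the expectation of $\pi[z]$, and

$$u(\mu_1,\mu_2)=\sum_{z\in\mathcal Z}c(z)\,u(z)\,\mu_1[z]\,\mu_2[z].\tag{1}$$

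The *gap* of a profile is $\max_\nu u(\nu,\mu_2)-\min_\nu u(\mu_1,\nu)$. A TMEcor is a profile of gap zero. Strategies with the same vector $(\mu[z])_z$ are *realization equivalent*.

**Definition 2.1 (Payoff equivalence).** A 2p0s game $\mathcal G'$ is *payoff-equivalent* to $\mathcal G$ if, for each side $i$, there are linear maps $\sigma_i$ from strategies of $\mathcal G'$ to strategies of $\mathcal G$, and $\rho_i$ in the other direction, such that:

- $u'(\mu_1',\mu_2')=u(\sigma_1\mu_1',\sigma_2\mu_2')$ for every profile of $\mathcal G'$;
- $\sigma_i\rho_i\mu_i$ and $\mu_i$ earn the same against every strategy of the other side.

These maps preserve best-response values, and hence gaps. So $\sigma$ sends Nash equilibria to TMEcor, and $\rho$ does the converse. The conversion of Carminati et al. (2022) satisfies this definition. Our constructions send plans to plans, but our lower bounds do not assume this.

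**Information Complexity.** We use the parameter of Carminati et al. (2026). Fix a side of a timeable game. Join two nodes of equal depth if each of them belongs to, or has a descendant in, one and the same infoset of that side. The connected components are the *public states*.

An infoset $J$ *remembers* an infoset $I$ if there is an action $a$ such that the path to every node of $J$ takes $a$ at $I$. A *last infoset* of a node $h$ is an infoset of the side that is met on the path to $h$, including $h$, and is remembered by no later infoset on that path. The *information complexity* is the largest number of distinct last infosets of the nodes of one public state.

## 3. Schedules

We first separate the order in which a team's decisions are represented from the order in which they are played.

**Definition 3.1 (Schedule).** A *schedule* of a side is a rooted tree $T$ with at most $n$ vertices, together with an assignment of the side's infosets and of all leaves of $\mathcal G$ to vertices of $T$. If $z$ is assigned to $t(z)$, every infoset of the side on the path to $z$ must be assigned to $t(z)$ or to an ancestor of it.

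Let $\mathcal Z_t$ be the set of leaves assigned to $t$ or to its descendants. For a plan $\pi$, let $B_t(\pi)$ be the set of $z\in\mathcal Z_t$ such that $\pi$ agrees with the path to $z$ at all infosets assigned to proper ancestors of $t$. Define $B_t^+(\pi)$ in the same way, including also the infosets assigned to $t$. Then

$$\pi[z]=1\iff z\in B^+_{t(z)}(\pi).\tag{2}$$

The *state* of $\pi$ at $t$ is the pair $(B_t(\pi),B_t^+(\pi))$. The *width* of $T$ is the largest number of possible states at one vertex. Its *height* is the number of vertices on a longest downward path. We write $t^-$ for the parent of $t$.

**Lemma 3.2 (Gluing).** *Choose a possible state $(B_t,B_t^+)$ at every vertex $t$. A single plan has all these states if and only if $B_t=B^+_{t^-}\cap\mathcal Z_t$ for every non-root $t$.*

**Proposition 3.3.**

*(a) A side of information complexity at most $k$ in a timeable game has a schedule of width at most $(b+1)^k$ and height at most $d$.*

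*(b) A side with perfect recall has a schedule of width at most $b+1$.*

*(c) In an arbitrary game, join two infosets of a side if some play meets both. If this graph has treewidth $w$, the side has a schedule of width at most $b^{w+1}$.*

Part (a) is the belief count behind the TB-DAG. Part (c) also covers non-timeable and absent-minded games.

## 4. Conversion Algorithms

### 4.1 Conversion Procedure

Suppose that side $i$ has a schedule $T_i$ of width at most $(b+1)^{k_i}$, where $k_i\ge1$ is an integer. Set

$$\ell_i=\min\Big\{\operatorname{height}(T_i),\ \big\lceil\log_2\max\{1,m_i/k_i\}\big\rceil+1\Big\}.$$

A coordinator who first commits to the state at a middle vertex can treat the remaining parts of the schedule independently. She then has to remember only $\ell_i$ commitments.

**Algorithm 1 (Balanced conversion).**

*Split*$(U)$, for a connected set $U$ of vertices of $T_i$:

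1. If at most $k_i$ infosets are assigned to $U$, return the single *query* $U$.
2. Otherwise choose a *pivot* $t\in U$. Return the tree whose root is the query $\{t\}$ and whose subtrees are *Split*$(U')$ for the components $U'$ of $U-t$.

*ConvertGame*$(\mathcal G)$:

1. Compute the query trees *Split*$(T_1)$ and *Split*$(T_2)$.
2. Chance draws a leaf $z$ of $\mathcal G$ uniformly.
3. For $i=1,2$, coordinator $i$ is asked the queries on the path from the root of her query tree to the query containing $t_i(z)$. She sees only the current query and her own earlier answers.
4. An answer announces a state for each vertex of the query. It is legal if some plan has these states together with those she announced earlier.
5. She *accepts* $z$ if $z\in B^+_{t_i(z)}$ in her announced state. The payoff is $|\mathcal Z|\,c(z)u(z)$ if both coordinators accept, and $0$ otherwise.

Each infoset of a coordinator determines her earlier queries and answers, so this game has perfect recall.

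### 4.2 Strategic Equivalence

**Lemma 4.1.** *The pivots can be chosen so that coordinator $i$ answers at most $\ell_i$ queries in any play, each with at most $(b+1)^{k_i}$ legal answers. Every plan $\pi$ of side $i$ has a coordinator plan $\rho(\pi)$ that accepts $z$ exactly when $\pi[z]=1$. Every coordinator plan $\pi'$ has a plan $\sigma(\pi')$ such that $\pi'$ accepts $z$ exactly when $\sigma(\pi')[z]=1$.*

**Theorem 4.2.** *The game $\mathcal G$ has a payoff-equivalent 2p0s game with at most*

$$2n\,(b+1)^{k_1\ell_1+k_2\ell_2}$$

*nodes. If side 2 has perfect recall, then $n^2+2n(b+1)^{k_1\ell_1}$ nodes suffice. In both cases every Nash equilibrium maps to a TMEcor, and every TMEcor arises in this way up to realization equivalence. For timeable games, $k_i$ can be the information complexity, and the construction takes time polynomial in the size bound.*

### 4.3 Preserving Only the Equilibria

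The main theorem of Carminati et al. (2022) concerns equilibria. If nothing else has to be preserved, we can let a coordinator be inconsistent and reward her opponent for noticing.

**Theorem 4.3.** *Suppose that the sides have schedules of widths $W_1$ and $W_2$. There is a 2p0s game with $O(n(W_1+W_2))$ nodes and the same value as $\mathcal G$, together with maps $\sigma_i$ from its strategies to those of $\mathcal G$, such that:*

- *applying $(\sigma_1,\sigma_2)$ never increases the gap of a profile;*
- *every TMEcor is realization equivalent to the image of a Nash equilibrium.*

*In particular, $O(n(b+1)^k)$ nodes suffice for timeable games in which both sides have information complexity at most $k$.*

Generic reductions from linear programs to matrix games (Adler, 2013) can also be applied to the TB-DAG, at a polynomial cost in size. Theorem 4.3 avoids this cost and controls the gap without loss.

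## 5. Lower Bounds

### 5.1 Optimality of the Conversion

**Theorem 5.1.** *Let $b\ge2$, $q=b+1$ and $r\ge1$. There are timeable games with the following properties.*

*(a) For each $k\ge2$: a two-member team with $4(k-1)(2^r-1)$ infosets and information complexity at most $k$ faces a perfectly informed opponent, and $n\le\operatorname{poly}(b,k)\,2^r$. Every payoff-equivalent 2p0s game has at least $q^{(k-1)r}/10$ leaves.*

*(b) For each $\kappa\ge1$: a two-member team with $4\kappa(2^r-1)$ infosets and information complexity at most $2\kappa$ faces a perfectly informed opponent, and the depth is $4r+2$. Every payoff-equivalent 2p0s game has at least $q^{\kappa r}/10$ leaves.*

*(c) For all $k_1,k_2\ge2$: two teams have information complexities at most $k_1$ and $k_2$, and $n\le\operatorname{poly}(b,k_1,k_2)\,2^r$. Every payoff-equivalent 2p0s game has at least $q^{(k_1+k_2-2)r}/(200L^2)$ leaves, where $L=2(\max_ik_i-1)(2^r-1)$.*

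In (a) we have $\ell\le r+3$, which gives the bound stated in the abstract.

**Corollary 5.2.** *Consider timeable games and $b,k,k_1,k_2\ge2$.*

*(i) For a team facing one opponent, with $d\ge6$ and $m\ge4k$, the worst-case size of the smallest payoff-equivalent 2p0s game is $b^{\Theta(k\min\{d,\log(m/k)\})}$, up to a factor polynomial in $n$.*

*(ii) Fix $b$ and the information complexities, and let $\alpha$ be the infimum of the exponents $a$ such that $O(n^a)$ nodes always suffice. Against one opponent,*

$$(k-1)\log_2(b+1)\le\alpha\le k\log_2(b+1)+1.$$

*For two teams,*

$$(k_1+k_2-2)\log_2(b+1)-2\le\alpha\le(k_1+k_2)\log_2(b+1)+1.$$

### 5.2 Hard Instances

Let $\Gamma$ be a graph on a set $V$ of $L$ *variables*, with labels $\tau:V\to\{1,2,\dots\}$. Each variable $v$ has a *question* $v'$ for the first team member and a question $v''$ for the second.

A question consists of two infosets. At the first, the member stops or continues. At the second, reached by continuing, she picks a number in $\{1,\dots,b\}$. A plan thus gives every question an answer in $\{0,\dots,b\}$, where $0$ means stopping.

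The *tests* are the sets $\{v'\}$, $\{v''\}$ and $\{v',v''\}$ for $v\in V$, and $\{u'',v'\}$ for each edge $uv$ with $\tau(u)\le\tau(v)$. The game $\mathcal G(\Gamma)$ runs as follows.

1. Chance draws a test uniformly, and its questions are asked. A member sees only her own question.
2. Question $v'$ occupies depths $4\tau(v)-3$ and $4\tau(v)-2$, and $v''$ occupies the next two depths. One-action chance nodes fill the gaps.
3. Stopping ends the game with payoff $0$. If nobody stops, a *referee* on the other side sees everything and chooses the payoff, $0$ or $1$.

We use two families of graphs.

- The *band graph* has $V=\{1,\dots,L\}$ and $\tau(v)=v$, and joins distinct $u,v$ with $|u-v|\le\kappa$.
- The *clique tree* is a complete binary tree with $r$ levels in which each vertex is replaced by a $\kappa$-clique. Adjacent cliques are completely joined, and $\tau$ is the level.

For $S\subseteq V$, define $\operatorname{td}_S(\Gamma)$, the treedepth focused on $S$ (cf. Hodor et al., 2024), recursively. It is $0$ if $\Gamma$ has no vertex of $S$. Otherwise it is the maximum over the components if $\Gamma$ is disconnected, and $1+\min_v\operatorname{td}_S(\Gamma-v)$ if $\Gamma$ is connected. By induction, it does not increase on induced subgraphs, and

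$$\operatorname{td}_S(\Gamma)\le|X|+\operatorname{td}_S(\Gamma-X)\quad\text{for every set }X\text{ of vertices}.\tag{3}$$

**Lemma 5.3.** *For the band graph, the team has information complexity at most $\kappa+1$, and $\operatorname{td}_S\ge\kappa r$ whenever $|S|\ge\kappa(2^r-1)$. For the clique tree, the information complexity is at most $2\kappa$, and $\operatorname{td}_V\ge\kappa r$.*

### 5.3 Sequence Forms and Treedepth

We use the sequence form (von Stengel, 1996), with auxiliary vertices inserted to make it binary. Each player of a 2p0s game has a rooted tree whose internal vertices have at most two children and are either *choice* or *observation* vertices. Her strategies are represented by the polytope $Q$ of vectors $x\ge0$ such that:

- $x_{\rm root}=1$;
- at a choice vertex $g$, the value $x_g$ is the sum of the values of its children;
- at an observation vertex $g$, every child has value $x_g$.

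This polytope is the convex hull of its 0/1 points. The payoff is $x^\top My$, where $M$ has at most as many nonzero entries as the game has leaves.

A vector is *tangent* if it satisfies the same equations with root value $0$. Since $Q$ has a strictly positive point, every tangent vector is a multiple of a difference of two points of $Q$. A set $R$ of vertices *determines* a linear functional $f$ if $f(\delta)=0$ for every tangent $\delta$ that vanishes on $R$.

**Definition 5.4.** The polytope $Q$ *encodes* $\Gamma$ if there are linear maps sending each $x\in Q$ to a distribution of answers for each test, such that:

- these distributions agree on shared questions;
- for every *assignment* $\xi\in\{0,\dots,b\}^V$, some 0/1 point $x^\xi\in Q$ answers $\xi_v$ to $v'$ and $v''$ with probability one, for all $v$.

Let $p(x)\in\mathbb R^V$ be the vector of expected answers to the questions $v''$. For a vertex $g$, let $\Xi_g=\{\xi:x^\xi_g=1\}$. For $\xi,\eta\in\Xi_g$, let $\delta_g(\xi,\eta)$ equal $x^\xi-x^\eta$ on the subtree of $g$ and $0$ elsewhere. This vector is tangent. A variable is *fixed* on a set of assignments if it is constant there, and *free* otherwise.

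The first lemma says that a subtree may control a variable fractionally, but then controls adjacent free variables by the same fraction. We write $\odot$ for the coordinatewise product.

**Lemma 5.5.** *If $Q$ encodes $\Gamma$, each vertex $g$ has a vector $\theta_g\in[0,1]^V$ such that*

$$p(\delta_g(\xi,\eta))=\theta_g\odot(\xi-\eta)\quad\text{for all }\xi,\eta\in\Xi_g.$$

*Moreover, $\theta_g(u)=\theta_g(v)$ whenever $u$ and $v$ are adjacent and free on $\Xi_g$.*

**Lemma 5.6.** *Let $Q$ encode $\Gamma$. Let $S\subseteq V$ be nonempty, and let $E\subseteq\mathbb R^V$ be a subspace whose projection to $\mathbb R^S$ is onto. If $R$ determines $e\cdot p$ for every $e\in E$, then $10|R|\ge q^{\operatorname{td}_S(\Gamma)}$.*

The last lemma lets us multiply the bounds for two teams.

**Lemma 5.7.** *For every linear functional $f$ there are tangent vectors $\delta^1,\dots,\delta^N$ with disjoint supports and $f(\delta^j)\ne0$, such that some set of at most $2N$ vertices determines $f$.*

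## 6. Conclusions and Future Work

For fixed branching and information complexity, perfect recall has a polynomial price, and the degree of the polynomial is $(k+O(1))\log_2(b+1)$ per team. If only equilibria are preserved, the price drops to a factor $O((b+1)^k)$.

Two quantitative gaps remain. The bounds on the degree differ by one unit of $k$ per team and an additive constant. For shallow games, the exponent is determined only up to a constant factor.

Our results concern game trees and do not improve on the TB-DAG's running time for computing a TMEcor. The conversions also redraw chance and reorder decisions. No-regret algorithms apply to them unchanged, but online subgame solving would have to be adapted.

## Appendix A. Proofs Omitted from the Main Paper

### Proof of Lemma 3.2

Necessity follows from the definitions. For sufficiency, choose for each $t$ a plan that has the given state at $t$, and let $\pi$ copy that plan on the infosets assigned to $t$.

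At the root, $B_t(\pi)=\mathcal Z=B_t$. The set $B_t^+(\pi)$ depends only on $B_t(\pi)$ and the actions at the infosets assigned to $t$. Hence $B_t(\pi)=B_t$ implies $B_t^+(\pi)=B_t^+$. This in turn gives $B_{t'}(\pi)=B_t^+\cap\mathcal Z_{t'}=B_{t'}$ for each child $t'$. Induction down the tree completes the proof. ∎

### Proof of Proposition 3.3

(a) Joined nodes have equal or joined parents, so the public states form a tree. Each leaf of $\mathcal G$ is a public state by itself, and we discard these. Assign each infoset to the public state containing it, and each leaf to the public state of its parent. This is a schedule of height at most $d$. The state of $\pi$ at a public state $P$ is determined by the nodes of $P$ to which $\pi$ plays and by its actions there.

Let the *status* of an infoset $I$ be $\pi(I)$ if $\pi$ plays to some node of $I$, and $\bot$ otherwise. We claim that $\pi$ plays to $h$ if and only if every last infoset $I$ of $h$ meets the following condition: its status is not $\bot$ and, unless $h\in I$, equals the action taken at $I$ on the path to $h$.

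Necessity is clear. For sufficiency, we prove the condition for all infosets on the path, going backwards. If $I$ is not last, a later infoset $J$ on the path remembers it. By induction, $\pi$ plays to some node of $J$. The path to that node takes the same action at $I$ as the path to $h$, so $I$ meets the condition. This proves the claim.

An infoset containing $h$ is a last infoset of $h$. The state at $P$ is therefore a function of at most $k$ statuses, each with at most $b+1$ values.

(b) Take one vertex per infoset, whose parent is the side's preceding infoset, and add a root. Assign each leaf to the side's final infoset on its path, or to the root if there is none. By perfect recall, the state at $I$ is determined by the status of $I$.

(c) Root a tree decomposition of width $w$ with at most $n$ bags, and assign each infoset to its highest bag. The infosets on the path to $z$ form a clique, so we can assign $z$ to a bag containing them all. Let $z\in\mathcal Z_t$. An infoset on its path that is assigned to $t$ or above lies in the bag of $t$. So the actions in that bag determine the state at $t$. ∎

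### Proof of Lemma 4.1

We drop the index $i$. Choosing the top vertex of $U$ as pivot gives at most $\operatorname{height}(T)$ levels of queries. Alternatively, choose a weighted centroid, so that each component of $U-t$ has at most half of the infosets of $U$. Then at most $k$ infosets remain after $\lceil\log_2\max\{1,m/k\}\rceil$ pivots. We use the better rule.

A pivot query has at most $(b+1)^k$ answers. For any other query $U$, the top vertex of $U$ is the root of $T$, or its parent is an earlier pivot. In both cases the states in $U$ are determined by the earlier answers and the actions at the infosets assigned to $U$. This leaves at most $b^k$ answers.

Let $\rho(\pi)$ announce the states of $\pi$. By (2), it accepts $z$ exactly when $\pi[z]=1$.

Conversely, follow a coordinator plan $\pi'$ down the whole query tree, using any legal answer at queries that occur in no play. This gives a state at every vertex of $T$. Two adjacent vertices of $T$ lie in the same query, or one lies in a query above that of the other. By legality, some plan has both of their states, so they satisfy the condition of Lemma 3.2. That lemma gives one plan $\sigma(\pi')$ with all the announced states, and (2) concludes the proof. ∎

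### Proof of Theorem 4.2

By Lemma 4.1, the expected payoff of coordinator plans $\pi_1',\pi_2'$ is

$$\sum_zc(z)\,u(z)\,\sigma(\pi_1')[z]\,\sigma(\pi_2')[z].$$

Also, $\sigma\rho(\pi)$ is realization equivalent to $\pi$. Extending the maps linearly and comparing with (1) gives payoff equivalence and the claims about equilibria. Each of the at most $n-1$ subtrees below the root has at most $2(b+1)^{k_1\ell_1+k_2\ell_2}$ nodes.

If side 2 has perfect recall, we let it keep its own infosets. After $z$ is drawn, it is asked its infosets on the path to $z$, in order. The game ends with payoff $0$ at its first deviation from that path. If it never deviates, it accepts, and coordinator 1 is questioned as before. Side 2 keeps perfect recall, and its part adds at most $n$ nodes for each $z$.

In the schedule of Proposition 3.3(a), each vertex holds at most $k_i$ infosets, so the states can be enumerated from the top down. By Lemma 3.2, legality of an answer can be decided by dynamic programming on $T_i$. This gives the time bound. ∎

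### Proof of Theorem 4.3

**The game.** In each schedule, move every leaf $z$ to a new child of $t(z)$. A new vertex has at most two states, and the old states do not change. Let $K=\sum_zc(z)|u(z)|$.

Player $i$ has one infoset for each vertex $t$ of $T_i$, where she announces a state at $t$ knowing only $t$. Chance draws uniformly one of $D$ trials, which are of two kinds.

- *A leaf $z$.* Each player announces her state at the new vertex of $z$. The payoff is $Dc(z)u(z)$ if both accept $z$, and $0$ otherwise.
- *A side $i$ and a non-root vertex $t$ of $T_i$.* A fair coin selects $t$ or $t^-$, and player $i$ announces a state there. The other player sees $t$ and a set, which is $B_t$ in the first case and $B^+_{t^-}\cap\mathcal Z_t$ in the second. He guesses the coin. He wins $DK$ if he is right and loses $DK$ otherwise.

Each player moves at most once in a play, so the game has perfect recall. There are $O(n)$ trials, each with $O(W_1+W_2)$ nodes.

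Write a behavioral strategy of player $i$ as a pair $(x_i,y_i)$ of announcement and guessing rules. The payoff is

$$f(x_1,x_2)-Ka_1(x_1,y_2)+Ka_2(x_2,y_1).$$

Here $f$ is (1) with acceptance probabilities in place of $\mu_i[z]$, and $a_i$ is the bi-affine term coming from the guesses about player $i$.

Let $\varepsilon_i(x_i)$ be the sum, over non-root $t$, of the total variation distances between the laws of $B_t$ and of $B^+_{t^-}\cap\mathcal Z_t$. The maximum of $a_i$ over guessing rules is $\varepsilon_i(x_i)$. If $x_i$ announces the states of a plan drawn from a strategy of $\mathcal G$, then $a_i=0$ for every guessing rule. We identify such an $x_i$ with that strategy.

**Rounding.** Given $x_i$, sample states from the top down, with the marginals given by $x_i$, coupling $B_t$ maximally with $B^+_{t^-}\cap\mathcal Z_t$. With probability at least $1-\varepsilon_i(x_i)$, Lemma 3.2 gives a plan with these states. Otherwise take any plan. Call the resulting strategy $\sigma_ix_i$. Every acceptance probability changes by at most $\varepsilon_i(x_i)$, so

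$$|f(x_1,x_2)-f(\sigma_1x_1,x_2)|\le K\varepsilon_1(x_1),\tag{4}$$

and the same holds for player 2.

**Gaps.** Against $(x_1,y_1)$, player 2 can announce the states of any plan $\pi_2$ and guess optimally. By (4), the payoff is then

$$f(x_1,\pi_2)-K\varepsilon_1(x_1)\le u(\sigma_1x_1,\pi_2).$$

So $\sigma_1x_1$ guarantees at least as much in $\mathcal G$ as $(x_1,y_1)$ does in the new game. The symmetric statement holds for player 2. Hence the two values coincide and gaps do not increase.

**Lifting.** Let $x_1$ announce the states of an optimal strategy $\mu_1$. Then $\varepsilon_1(x_1)=0$, so $\sigma_1x_1$ is realization equivalent to $\mu_1$. By the minimax theorem and (4),

$$\max_{y_1}\min_{x_2}\big[f(x_1,x_2)+Ka_2(x_2,y_1)\big]=\min_{x_2}\big[f(x_1,x_2)+K\varepsilon_2(x_2)\big]\ge\min_{x_2}u(\mu_1,\sigma_2x_2).$$

The right side is at least the value of $\mathcal G$. So some $(x_1,y_1)$ is optimal in the new game. The same argument applies to player 2. ∎

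### Proof of Lemma 5.3

**Information complexity.** Call a question *open* at a node if it is met on the path to that node. It contributes at most one last infoset, and this infoset is the same for all non-leaf nodes of a given depth. A node with no team infoset at or below it is a public state by itself, with at most two last infosets. It remains to count the open questions in tests that are not yet finished.

In the band graph, at the depths of $v'$, these are among $v'$ and the $u''$ with $v-\kappa\le u<v$. At the depths of $v''$, they are among $v'$ and the $u''$ with $v-\kappa<u\le v$. In both cases there are at most $\kappa+1$.

In the clique tree, consider the four depths belonging to level $j$. In an unfinished test, all questions of level at least $j$ lie in the subtree of a single clique $C$ of level $j$. Joined nodes have the same $C$, and hence so do all nodes of a public state. During the first two depths, the open questions are among the $v'$ of $C$ and the $u''$ of its parent. During the last two, they are among the $v'$ and $v''$ of $C$. In both cases there are at most $2\kappa$.

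**Treedepth.** For the band graph we show, by induction on $r$, that $\operatorname{td}_S(\Gamma[J])\ge\kappa r$ for every interval $J$ with $|J\cap S|\ge\kappa(2^r-1)$. The case $r=0$ is trivial.

Delete optimal vertices from $\Gamma[J]$ until the graph is disconnected or misses $S$, and let $X$ be the deleted set. If the graph misses $S$, then $|X|\ge\kappa(2^r-1)\ge\kappa r$, and we are done. Otherwise $X$ contains $\kappa$ consecutive vertices. On one side of them lies an interval $J'\subseteq J$ with $|J'\cap S|\ge\kappa(2^{r-1}-1)$. By monotonicity and (3),

$$\operatorname{td}_S(\Gamma[J])=|X|+\operatorname{td}_S(\Gamma[J]-X)\ge\kappa+|X\cap J'|+\operatorname{td}_S(\Gamma[J']-X)\ge\kappa+\operatorname{td}_S(\Gamma[J']).$$

For the clique tree, the corresponding set $X$ contains a whole clique. Take for $J'$ the subtree of a child of the root that avoids this clique, or $J'=\emptyset$ if $r=1$. The same computation applies. ∎

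### Proof of Lemma 5.5

For $\xi,\eta\in\Xi_g$, the point $x^{\xi\eta}=x^\eta+\delta_g(\xi,\eta)$ lies in $Q$, and $x^{\xi\eta}+x^{\eta\xi}=x^\xi+x^\eta$. Probabilities are nonnegative. Hence, on each test, $x^{\xi\eta}$ gives positive probability only to the outcome of $\xi$ and the outcome of $\eta$.

Fix $v$. By linearity, the probability that $x^{\xi\eta}$ answers $a$ to $v''$ has the form

$$\mathbf 1[\eta_v=a]+F_a(\xi)-F_a(\eta),$$

where $F_a(\xi)$ is the contribution of the subtree of $g$ under $x^\xi$. The support property gives $F_a(\xi)=F_a(\eta)$ if $\xi_v=\eta_v$, and also if $a\notin\{\xi_v,\eta_v\}$. So $F_a(\xi)$ depends only on whether $\xi_v=a$.

Suppose that $v$ is free. For each value $a$ that $v$ takes on $\Xi_g$, let $w_a$ be the value of $F_a$ when $\xi_v=a$ minus its value when $\xi_v\ne a$. If $\xi_v=a\ne a'=\eta_v$, then the answers $a$ and $a'$ have probabilities $w_a$ and $1-w_{a'}$. These sum to one, so $w_a=w_{a'}$. Let $\theta_g(v)$ be this common value, and set $\theta_g(v)=0$ if $v$ is fixed. The formula for $p$ follows.

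Now let $u$ and $v$ be adjacent and free. Some pair $\xi,\eta\in\Xi_g$ differs at both. Indeed, take a pair that differs at $u$. If it agrees at $v$, take a third assignment with another value at $v$, which must differ at $u$ from one of the two.

Say that $\{u'',v'\}$ is a test. Under $x^{\xi\eta}$, the support property on this test and on $\{v',v''\}$ gives

$$\theta_g(u)=\Pr[u''=\xi_u]=\Pr[v'=\xi_v]=\Pr[v''=\xi_v]=\theta_g(v).\qquad∎$$

### Proof of Lemma 5.6

Put $\lambda=\operatorname{td}_S(\Gamma)$. The set $R$ is nonempty, because $e\cdot p(x^\xi)=e\cdot\xi$ is not constant when $e\ne0$.

Let $R_0$ consist of $R$, the root, and the lowest common ancestors of pairs in $R$. Then $|R_0|\le2|R|$, and $R_0$ is closed under lowest common ancestors. Let $R_1$ consist of the children of vertices of $R_0$ that are not themselves in $R_0$, so $|R_1|\le4|R|$. For $g\in R_1$, the vertices of $R_0$ below $g$, if there are any, have a common ancestor $g^*$ among them. If there are none, put $\Xi_{g^*}=\emptyset$.

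The *cells* are the sets $\Xi_g$ for $g\in R_0\cup R_1$ and the sets $\Xi_g\setminus\Xi_{g^*}$ for $g\in R_1$. There are at most $10|R|$ cells. There are $q^L$ assignments, so it suffices to show that each assignment $\xi$ lies in a cell of size at most $q^{L-\lambda}$.

Fix $\xi$. Call a pair $(\Xi,C)$ *rich* if $\xi\in\Xi$, the set $C$ is a connected or empty set of variables free on $\Xi$, and

$$\#\{\text{variables fixed on }\Xi\}+\operatorname{td}_S(\Gamma[C])\ge\lambda.$$

We use two rules.

*Shrinking.* If $(\Xi,C)$ is rich and $\xi\in\Xi'\subseteq\Xi$, then $(\Xi',C')$ is rich for some $C'\subseteq C$. To see this, remove the newly fixed variables from $C$, keep a component with largest $\operatorname{td}_S$, and apply (3).

*Stopping.* Let $(\Xi,C)$ be rich. Suppose that some vector $\theta$ is nonzero at every variable of $C$, and that $\theta\odot(\eta-\eta')\in E^\perp$ for all $\eta,\eta'\in\Xi$. Then $|\Xi|\le q^{L-\lambda}$.

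Indeed, for $v\in C\cap S$, choose $e\in E$ whose restriction to $S$ is the unit vector at $v$. Orthogonality to $e$ shows that two members of $\Xi$ that agree outside $S$ also agree at $v$. So a member of $\Xi$ is determined by its values at the free variables outside $C\cap S$. By (3), $|C\cap S|\ge\operatorname{td}_S(\Gamma[C])$, so there are at most $L-\lambda$ such variables.

We now walk down the tree. We maintain a vertex $g\in R_0\cup R_1$ and a set $C$ such that $(\Xi_g,C)$ is rich and $\theta_g>0$ on $C$. We start at the root, where $\theta_g=1$, with a component of $\Gamma$ of largest $\operatorname{td}_S$.

If $C$ is empty, the stopping rule applies to $\Xi_g$ with $\theta=0$. Otherwise $g$ is not a leaf, since $\delta_g=0$ at a leaf. We distinguish four cases.

- **Case $g\in R_0$, observation vertex.** The children have the same set of assignments as $g$, and their weights sum to $\theta_g$ on free variables. By Lemma 5.5, each child's weight is constant on $C$. Move to a child whose weight there is positive.

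- **Case $g\in R_0$, choice vertex.** Move to the child $g'$ with $\xi\in\Xi_{g'}$, and shrink $C$. On pairs from $\Xi_{g'}$ we have $\delta_{g'}=\delta_g$, so $\theta_{g'}=\theta_g>0$ on the new $C$.

- **Case $g\in R_1$ and $\xi\notin\Xi_{g^*}$.** Shrink to the cell $\Xi_g\setminus\Xi_{g^*}$. On pairs from this cell, $\delta_g$ vanishes on $R$, so $p(\delta_g)\in E^\perp$. Stop with $\theta=\theta_g$.

- **Case $g\in R_1$ and $\xi\in\Xi_{g^*}$.** Shrink to the cell $\Xi_{g^*}$. By Lemma 5.5, $\theta_{g^*}$ is constant on the new $C$. If it is positive there, move to $g^*$. Otherwise stop with $\theta=\theta_g-\theta_{g^*}$. This is allowed because, on pairs from $\Xi_{g^*}$, the vector $\delta_g-\delta_{g^*}$ is tangent and vanishes on $R$.

Every move goes down the tree, so the walk stops in a cell of the required size. ∎

### Proof of Lemma 5.7

Start with $R=\emptyset$. A *witness* is a tangent vector that vanishes on $R$ and on which $f$ is nonzero. While a witness exists, choose a deepest vertex $g$ such that some witness is supported strictly below $g$. Record such a witness with minimal support, and add the children of $g$ to $R$.

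Let $\delta$ be recorded at a later step, and let $g'$ be a child of $g$. Since $\delta_{g'}=0$, the restriction of $\delta$ to the subtree of $g'$ is tangent. It vanishes on $R$ and is supported strictly below $g'$. By the choice of $g$, the functional $f$ vanishes on it. Removing it from $\delta$ leaves a witness, so by minimality this restriction is zero.

Thus all later recorded witnesses vanish strictly below $g$. The recorded supports are therefore disjoint, and the process ends. The final set $R$ determines $f$ and has at most two vertices per step. ∎

### Proof of Theorem 5.1

**Parts (a) and (b).** For (a), use the band graph with $\kappa=k-1$ and $L=\kappa(2^r-1)$. For (b), use the clique tree, which also has $L=\kappa(2^r-1)$ variables. The team has $4L$ infosets.

In (a), merge the waiting nodes before the first question into one path of chance nodes, from which the tests branch off with equal overall probabilities. These nodes have no last infosets, so the count in Lemma 5.3 is unchanged. Each of the $O(\kappa L)$ tests has $O(\kappa b+b^2)$ further nodes, which gives the bound on $n$.

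Let $\mathcal G'$ be payoff-equivalent, and let $Q$ and $M$ be the polytope of its first player and its payoff matrix. A strategy represented by $x\in Q$ is mapped by $\sigma_1$ to a distribution over the team's answers.

Consider the referee plan that chooses $1$ at exactly one node. Against it, the payoff is a positive constant times the probability of the nonzero answers leading to that node. By Definition 2.1, this payoff equals $x^\top My$ for a fixed $y$. The probabilities of outcomes containing a zero follow by subtraction, using the one-question tests and $x_{\rm root}=1$. So the distribution on each test is linear in $x$, and it is determined by the set $R$ of nonzero rows of $M$.

Apply $\rho_1$ to the plan that answers according to $\xi$. The resulting point of $Q$ gives these answers with probability one. The same is then true of every 0/1 point used in a convex decomposition of it. Hence $Q$ encodes $\Gamma$.

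Lemma 5.6 with $E=\mathbb R^V$ and $S=V$, together with Lemma 5.3, gives $|R|\ge q^{\kappa r}/10$. The game $\mathcal G'$ has at least $|R|$ leaves.

**Part (c).** Let $\Gamma_i$ be the band graph on $V=\{1,\dots,L\}$ with $\kappa_i=k_i-1$. Team $i$ has two members who answer the questions of $\Gamma_i$, and a third who referees the other team. All questions of team 2 are postponed by two levels.

Chance draws uniformly one of $D$ options: a test of $\Gamma_1$, a test of $\Gamma_2$, or a variable $v$. In the last case both teams are asked their question $v''$, and the payoff is the product of the two answers. Waiting nodes are merged as in (a), which gives the bound on $n$.

For each team, the last kind of option acts as a one-question test. Nodes inside the other team's tests form singleton public states with at most one last infoset. So team $i$ has information complexity at most $k_i$.

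Let $\mathcal G'$ be payoff-equivalent, with payoff matrix $M$. Changing one decision of team 2's referee shows, as above, that team 1's distributions on tests are linear in $x$. In particular, so is its vector $p_1(x)$ of expected answers.

Take a plan of team 2 whose referee always chooses $0$, and subtract the product terms from the payoff against it. What remains is a nonnegative linear function of $x$. These functions all vanish exactly when team 1's referee surely chooses $0$ everywhere. Such points therefore form a face $Q_1$ of the first player's polytope. Applying $\rho_1$ to plans whose referee always chooses $0$ shows that $Q_1$ encodes $\Gamma_1$.

A face is obtained by setting coordinates to zero. After we delete the vertices that vanish on all of $Q_1$, it is again the polytope of a tree as in Section 5.3. Define $Q_2$ and $p_2$ symmetrically, and restrict $M$ to the remaining vertices. On $Q_1\times Q_2$, and hence on pairs of tangent vectors,

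$$x^\top My=p_1(x)\cdot p_2(y)/D.\tag{5}$$

Let $\nu_i=q^{\kappa_ir}/(10L)$. Call $e\in\mathbb R^V$ *cheap for $i$* if fewer than $\nu_i$ vertices determine $e\cdot p_i$. Let $E_i$ be the span of these vectors. Taking a basis of cheap vectors, we find one set of fewer than $q^{\kappa_ir}/10$ vertices that determines $e\cdot p_i$ for all $e\in E_i$.

Suppose that $\dim E_i\ge L/2$. Then $E_i$ projects onto $\mathbb R^S$ for some $S$ with $|S|\ge\kappa_i(2^r-1)$, which contradicts Lemmas 5.3 and 5.6. Hence $\dim E_1<L/2<\dim E_2^\perp$, and we can choose $e\in E_2^\perp\setminus E_1$.

Since $e$ is not cheap for team 1, Lemma 5.7 gives at least $\nu_1/2$ tangent vectors $\delta$ with disjoint supports and $e\cdot p_1(\delta)\ne0$. For each of them, $p_1(\delta)\notin E_2$, so $p_1(\delta)$ is not cheap for team 2. By (5), the support of $\delta^\top M$ determines the functional $p_1(\delta)\cdot p_2$. The rows of $M$ in the support of $\delta$ therefore contain at least $\nu_2$ nonzero entries.

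Summing over the disjoint supports, $M$ has at least

$$\frac{\nu_1\nu_2}{2}=\frac{q^{(k_1+k_2-2)r}}{200L^2}$$

nonzero entries, and $\mathcal G'$ has at least as many leaves. ∎

### Proof of Corollary 5.2

The upper bounds follow from Theorem 4.2, since

$$(b+1)^{k\ell}\le(b+1)^{2k}\max\{1,m/k\}^{\,k\log_2(b+1)}\quad\text{and}\quad m\le n.$$

For the lower bound in (i), apply Theorem 5.1(b) with $\kappa=\lfloor k/2\rfloor$ and the largest $r$ such that $4r+2\le d$ and $4\kappa(2^r-1)\le m$. For those in (ii), let $r\to\infty$ in Theorem 5.1(a) and (c), where $n$ and $L$ are both $\Theta(2^r)$. ∎
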